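\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Brauer relations and pseudo-finite fields]{Brauer relations and the Grothendieck ring of pseudo-finite fields}
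\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the motivic incarnation morphism of Denef--Loeser and
Nicaise to Noetherian base schemes of any characteristic, lift it
to the rational Grothendieck ring of varieties modulo Brauer
relations, and compute the kernel of the lift. Our main result is
that, with rational coefficients, the lift becomes an isomorphism
once the classes of the sets of irreducible polynomials of prime
degree are inverted. Thus the counting axiom which characterizes
the morphism follows from Gauss's formula for these classes. After
localization, we classify all extensions of the motivic Euler
characteristic to definable sets, and we show that together they
detect everything which is not already lost on varieties. This
last statement is false before localization. We also show that the
motivic incarnation has no lift to the rational Grothendieck ring
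of varieties.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a variety over a field of characteristic zero, and let
$K_0(PFF_S)$ be the Grothendieck ring of pseudo-finite fields over
$S$. Following the work of Denef and Loeser over a point
\cite{DL,DL2}, Nicaise \cite[\S 8]{Ni} showed that exactly one ring
morphism
$$\chi_{(c)}:K_0(PFF_S)\rightarrow K_0^{mot}(Var_S)\otimes\Q$$
has the following two properties: (i) it agrees on varieties with
the motivic Euler characteristic $\chi_c$, whose image is
$K_0^{mot}(Var_S)$; (ii) it satisfies a counting relation for every
Galois cover and every cyclic subgroup of the Galois group (see
Theorem \ref{lift}). The construction uses resolution of
singularities and a character decomposition of relative Chow
motives. Over a field, Halupczok \cite{Ha} proved that (ii) is
needed only for the trivial subgroup, though still for all covers.
He also introduced endomorphisms $\theta_n$, which evaluate a
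formula in the extension of degree $n$. He used them to show that
$\chi_{(c)}$ is not injective, and asked how much the twisted
morphisms $\chi_{(c)}\circ\theta_n$ detect.

The purpose of this article is to remove the restrictions on $S$,
to find the universal target, and to determine what happens when
(ii) is dropped.

Let $S$ be any Noetherian scheme. If a finite group $G$ acts freely
on an $S$-variety $V$, a linear relation $\sum c_H\Ind_H^G1=0$
between permutation characters gives an element $\sum c_H[V/H]$ of
$K_0(Var_S)_\Q$, which we call a Brauer relation. Such elements are
familiar from the work of Kani and Rosen on Jacobians \cite{KR}.
They span an ideal $\fb_S$, and we put $R_S=K_0(Var_S)_\Q/\fb_S$.
Theorem \ref{lift} constructs a ring morphism
$$\tchi:K_0(PFF_S)\rightarrow R_S$$
through which every morphism to a $\Q$-algebra with property (ii)
factors. Its kernel is generated, as a group, by the elements
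$[Y]-n[X]$, where $Y\to X$ is a definable $n$-to-one map. This
gives a motivic incarnation in positive and mixed characteristic as
well.

Let $\LL$ be the class of the affine line, and let $\cM_S$ be
obtained from $R_S$ by inverting $\LL$ and all $\LL^i-1$, $i\geq1$.
Let $I_d$ be the definable set of monic irreducible polynomials of
degree $d$. Our main result, Theorem \ref{main}, states that
$\tchi$ induces an isomorphism
$$K_0(PFF_S)_\Q\bigl[\,[I_\ell]^{-1}:\ell\mbox{ prime}\,\bigr]\cong\cM_S.$$
No counting relation is imposed on the left-hand side. In
particular, for morphisms to a $\Q$-algebra in which $\LL$ and the
$\LL^i-1$ are invertible, all of (ii) follows from Gauss's formula
$\ell[I_\ell]=\LL^\ell-\LL$.

Without Gauss's formula, the twists are the only new phenomenon.
Theorem \ref{structure} states that the morphisms
$\tchi\circ\theta_n$ identify
$$K_0(PFF_S)\otimes_{K_0(Var_S)}\cM_S$$
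with the ring of locally constant $\cM_S$-valued functions on the
space of supernatural numbers. After localization, this classifies
the extensions of $\chi_c$ to definable sets. It also answers
Halupczok's question in the localized ring: the common kernel of
the twists is generated by the kernel of $\chi_c$.

Both theorems rest on the following idea. The class of a finite
definable set is determined by its numbers of points in definably
closed subfields $K$ of pseudo-finite fields. The absolute Galois
group of such a field $K$ comes with a normal procyclic subgroup.
By a theorem of Koenigsmann \cite{Ko}, this forces the relevant
Sylow subgroups to be procyclic, unless $K$ is henselian or real.
We show that the last two cases contribute only classes killed by a
power of $\LL^2-1$. Here we dissect cones in the value group, a
device which goes back to Cluckers and Haskell \cite{ClH}.

Two natural strengthenings are false. The morphism $\chi_{(c)}$
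does not lift to $K_0(Var_S)_\Q$, even if (ii) is dropped (Theorem
\ref{nolift}). The description of the common kernel of the twists
fails before localization, already over $\C$ (Theorem
\ref{residue}). One question remains open: we do not know whether
$R_S\to K_0^{mot}(Var_S)\otimes\Q$ is injective. So we determine
the kernel of $\tchi$, but not that of $\chi_{(c)}$.

The paper is organized as follows. Section \ref{prelim} contains
preliminaries, and Section \ref{universal} constructs $\tchi$.
Definably closed subfields are studied in Section \ref{pairs}, and
the valuation-theoretic argument is given in Section \ref{hensel}.
The two structure theorems are proved in Section \ref{localized},
and the two negative results in Section \ref{negative}.

Throughout, $S$ is a Noetherian scheme, and an $S$-variety is a
separated $S$-scheme of finite type. In $K_0(Var_S)$ we impose
$[Y]=[X]$ for every finite universal homeomorphism $Y\to X$; over
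$\Q$ this is automatic. A subscript $\Q$ stands for $\otimes\,\Q$.
The letter $\ell$ denotes a prime, and $G_F$ is the absolute Galois
group of a field $F$. All our Grothendieck rings decompose as
products along a stratification of $S$, so in proofs we assume that
$S=\Spec A$ is affine.

\section{Pseudo-finite fields and counting functions}\label{prelim}
\subsection{Definable sets}
Let $A$ be a ring. An $A$-field is a field with a ring morphism
from $A$. A definable set $X\subset\A^m$ over $A$ is a ring formula
over $A$ in $m$ free variables, up to equivalence in all
pseudo-finite $A$-fields $M$. We write $X(M)\subset M^m$ for its
interpretation. The group $K_0(PFF_A)$ is generated by the
definable sets up to definable bijection, with disjoint union as
sum. The cartesian product makes it a $K_0(Var_A)$-algebra.

We use three standard facts, valid in all characteristics.
\begin{itemize}
\item[(P1)] Every formula in the variables $x$ is equivalent, in
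all pseudo-finite $A$-fields, to a Boolean combination of formulas
$\exists t\,(P(x,t)=0)$, where $t$ is a single variable and
$P\in A[x,t]$ (\cite{Ki}, see also \cite{Ax,CDM}).
\item[(P2)] In a pseudo-finite field, the model-theoretic algebraic
closure of a subfield is its relative algebraic closure \cite{CH}.
\item[(P3)] If $F'/F$ is a finite Galois extension and $C$ is a
cyclic subgroup of its Galois group, there is a pseudo-finite field
$M\supset F$ such that the image of $G_M$ is conjugate to $C$
\cite[23.1.1]{FJ}.
\end{itemize}

Let $V/U$ be a Galois cover of integral affine $S$-varieties, and
let $C$ be a cyclic subgroup of its Galois group. We write
$\varphi_{V/U,C}$ for the definable set of points of $U$ whose
decomposition group is conjugate to $C$. By (P1) and Noetherian
induction, every definable set over a Noetherian ring is a finite
disjoint union of such sets.

\subsection{Counting functions}
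\begin{definition}
A finite family over $\A^m_A$ is a constructible subset $Y$ of some
$\A^{m+r}_A$ whose projection to $\A^m_A$ has finite fibers. For a
perfect $A$-field $K$ and $x\in K^m$, put $n_Y(K,x)=|Y_x(K)|$. We
denote by $\cV_m$ the $\Q$-vector space spanned by the functions
$n_Y$.
\end{definition}

Fiber products show that $\cV_m$ is an algebra. Each of its
elements takes finitely many values. By Lagrange interpolation,
$\cV_m$ therefore contains the characteristic functions of the
level sets of its elements. Summation over the fibers of a finite
family maps $\cV_{m+r}$ to $\cV_m$.

We identify the monic polynomials of degree $d$ with $\A^d$. Let
$j_d(K,Q)$ be $1$ if $Q$ is irreducible over $K$, and $0$
otherwise. Then $j_d\in\cV_d$, because the factorizations of $Q$
into two monic non-constant factors form a finite family.

Let $X\subset\A^m$ be definable, and fix a presentation of $X$ as
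in (P1). For $n\geq1$, let $f_{X,n}(K,x)\in\{0,1\}$ be the truth
value obtained by reading each formula $\exists t\,(P(x,t)=0)$ as
\begin{quote}
$P(x,t)$ is zero, or has an irreducible factor over $K$ whose
degree divides $n$.
\end{quote}
By the preceding remarks, $f_{X,n}\in\cV_m$. On pseudo-finite
fields, $f_{X,1}$ is the characteristic function $1_X$ of $X$.

\section{A universal incarnation over an arbitrary base}\label{universal}
\begin{definition}
Let $G$ be a finite group, let $V\to U$ be a $G$-torsor of
$S$-varieties, and let $c_H$ be rational numbers, indexed by the
subgroups of $G$, such that $\sum c_H\Ind_H^G1=0$. We call
$\sum c_H[V/H]$ a Brauer relation. We denote by $\fb_S$ the span of
the Brauer relations, and we put $R_S=K_0(Var_S)_\Q/\fb_S$.

We denote by $\ff_S$ the subgroup of $K_0(PFF_S)$ generated by the
elements $[Y]-n[X]$, where $Y\to X$ is a definable map all of whose
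fibers have exactly $n$ points.
\end{definition}

Both $\fb_S$ and $\ff_S$ are ideals.

\begin{lemma}\label{welldef}
Let $Y_i$ be finite families over $\A^m_A$. If $\sum c_in_{Y_i}$
vanishes on all pseudo-finite $A$-fields, then
$\sum c_i[Y_i]\in\fb_S$.
\end{lemma}
\begin{proof}
By Noetherian induction, it suffices to treat the restrictions of
the $Y_i$ to some dense open subset $U$ of a given integral closed
subscheme of $\A^m_A$. A finite field extension is purely
inseparable over a separable one. So for small $U$ there is a
Galois cover $V/U$, with group $G$, such that each $Y_i$ is over
$U$ a disjoint union of varieties with finite universal
homeomorphisms to quotients $V/H$. Our element becomes
$\sum c_H[V/H]$. At a pseudo-finite point with decomposition group
$\langle g\rangle$, our function has the value
$\sum c_H(\Ind_H^G1)(g)$. Every $g\in G$ occurs, by (P3).
\end{proof}

Hence we can put $\tchi(f)=\sum c_i[Y_i]\in R_S$ for every function
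$f$ which agrees with $\sum c_in_{Y_i}$ on pseudo-finite fields. In
particular, $\tchi(X):=\tchi(1_X)$ is defined for every definable
set $X$. It is additive in disjoint unions and multiplicative in
products.

\begin{lemma}\label{fibers}
Let $Y\subset\A^{m+r}$ be a definable set with finite fibers over
$\A^m$. Then $\tchi(Y)=\tchi(x\mapsto|Y_x|)$.
\end{lemma}
\begin{proof}
By (P2) and compactness, $Y$ is contained in a finite family $Z$
over $\A^m_A$. So $1_Y=1_Y1_Z=\sum c_in_{Y_i}$, where the $Y_i$ are
finite families over $\A^{m+r}_A$ lying over $Z$. They are also
finite families over $\A^m_A$, and as such they satisfy
$\sum c_in_{Y_i}(M,x)=|Y_x(M)|$.
\end{proof}

We will use the following observation. Let $Y_i\to X$ be definable
maps with finite fibers, and let $c_i\in\Z$. Partitioning $X$
according to the sizes of the fibers, we see that
\begin{equation}\label{count}
\sum c_i|Y_{i,x}|=0\mbox{ for all }x
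\quad\Longrightarrow\quad\sum c_i[Y_i]\in\ff_S.
\end{equation}
The next lemma is modeled on a theorem of Harman and Snowden on
oligomorphic groups \cite[Theorem 5.1]{HS}, which uses a result of
Elliott \cite{El}.

\begin{lemma}\label{torsion}
The ring $F=K_0(PFF_S)/\ff_S$ is torsion-free.
\end{lemma}
\begin{proof}
Fix $\ell$. In a field, a finite set of tuples $x$ is coded by the
coefficients of $\prod_x(t-\sum_ix_it_i)$. So for a definable set
$X$, the orbits of the cyclic shift on $X^\ell$ form a definable
set $X^{(\ell)}$. Let $\delta X$ be the subset of free orbits. In
$F$ we have $\ell[\delta X]=[X]^\ell-[X]$ and
$$[\delta(X\sqcup X')]=[\delta X]+[\delta X']+c([X],[X']),$$
where $c(a,a')$ is the integral polynomial
$((a+a')^\ell-a^\ell-a'^\ell)/\ell$. Thus
$X\mapsto([X],[\delta X])$ is additive for the abelian group law
$$(a,b)\oplus(a',b')=(a+a',\,b+b'+c(a,a'))$$
on $F\times F$. If $Y\to X$ is $n$-to-one, then $\delta Y$ and
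$\delta(X\times\{1,\ldots,n\})$ have fibers of the same size over
each point of $X^{(\ell)}$. They have the same class in $F$, by
\eqref{count}.

We obtain a map $\delta:F\to F$ with
$\delta(a+a')=\delta(a)+\delta(a')+c(a,a')$. The map
$a\mapsto a^\ell-\ell\delta(a)$ is additive and fixes the
generators, so it is the identity. Hence
$$\delta(\ell a)=\ell\delta(a)+(\ell^{\ell-1}-1)a^\ell
=\ell^{\ell-1}a^\ell-a.$$
If $\ell a=0$, this gives $a=0$.
\end{proof}

\begin{theorem}\label{lift}
Let $S$ be a Noetherian scheme. There is a unique ring morphism
$\tchi:K_0(PFF_S)\to R_S$ such that
\begin{itemize}
\item[(i)] $\tchi([X])=[X]$ for every $S$-variety $X$;
\item[(ii)] for every Galois cover $V/U$ of integral affine
$S$-varieties, with group $G$, and every cyclic subgroup $C$ of
$G$,
$$\tchi([\varphi_{V/U,C}])=\frac{|C|}{|N_G(C)|}\,
\tchi([\varphi_{V/(V/C),C}]).$$
\end{itemize}
Its kernel is $\ff_S$, and it induces an isomorphism
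$(K_0(PFF_S)/\ff_S)_\Q\cong R_S$. Every ring morphism from
$K_0(PFF_S)$ to a $\Q$-algebra which satisfies (ii) factors
uniquely through $\tchi$. The morphism $\tchi$ commutes with base
change, and with the forgetful maps along separated morphisms of
finite type.
\end{theorem}
\begin{proof}
\textit{1. Existence.} Let $Y\to X$ be definable and $n$-to-one.
Lemma \ref{fibers}, applied to the two projections of its graph,
gives $\tchi(Y)=n\tchi(X)$. So $\tchi$ is a ring morphism on
$K_0(PFF_S)$ which kills $\ff_S$. Property (i) is clear. Property
(ii) holds because the map $\varphi_{V/(V/C),C}\to\varphi_{V/U,C}$
is $[N_G(C):C]$-to-one.

\textit{2. The kernel.} By \eqref{count}, the natural map
$K_0(Var_S)_\Q\to(K_0(PFF_S)/\ff_S)_\Q$ kills $\fb_S$. It is
surjective, by \eqref{count} and the equality $1_X=f_{X,1}$. By
(i), the induced map on $R_S$ is inverse to $\tchi$. Lemma
\ref{torsion} now shows that $\ker\tchi=\ff_S$. Base change and the
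forgetful maps respect $\ff$ and $\fb$, so the last assertion of
the theorem follows as well.

\textit{3. Universality and uniqueness.} Let $\rho$ be a morphism
to a $\Q$-algebra which satisfies (ii). For a subgroup $H$ of $G$,
partition $V/H$ according to decomposition groups. This gives
$$\rho([V/H])=\frac{1}{|H|}\sum_{C\subset H\text{ cyclic}}
|C|\,\rho([\varphi_{V/(V/C),C}]).$$
The right-hand side is the mean over $H$ of a class function on $G$
which does not depend on $H$. By Frobenius reciprocity, $\rho$
kills the Brauer relations of $V/U$. An arbitrary torsor is
piecewise induced from such a cover, and a relation between
permutation characters restricts to a relation on any subgroup. So
$\rho$ induces a morphism $\bar\rho$ on $R_S$. As in \cite{DL2},
the displayed formula for cyclic $H$ determines the
$\rho([\varphi_{V/(V/C),C}])$ recursively from $\bar\rho$. With
(ii), it determines $\rho$. Therefore $\rho=\bar\rho\circ\tchi$.
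\end{proof}

If $S$ is a variety over a field of characteristic zero, we have
the morphism $\chi_c$ of \cite{Ni} to the Grothendieck ring of
constructible effective Chow motives. For any $S$ of finite
dimension, we can use instead the category of constructible
Beilinson motives \cite{CD}. This is a $\Q$-linear pseudo-abelian
tensor triangulated category. The theory has functors $p_!$, with
localization triangles and a K\"unneth formula, satisfies \'etale
descent, and is invariant under finite universal homeomorphisms. So
$\chi_c([p:X\to S])=[p_!\one]$ defines a ring morphism to its
Grothendieck ring. Over a perfect field, this is the Grothendieck
ring of Chow motives \cite{Bo}. In either setting,
$K_0^{mot}(Var_S)$ denotes the image of $\chi_c$.

\begin{cor}\label{motives}
The morphism $\chi_c$ kills $\fb_S$. Hence
$\chi_{(c)}=\chi_c\circ\tchi$ is the unique ring morphism
$K_0(PFF_S)\to K_0^{mot}(Var_S)\otimes\Q$ which extends $\chi_c$
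and satisfies (ii). In the setting of \cite{Ni}, it is the morphism
constructed there.
\end{cor}
\begin{proof}
Let $\pi:V\to U$ be a $G$-torsor. In the first setting,
$\chi_c([V/H])$ is the component $\chi_{c,\alpha}([V])$ for
$\alpha=\Ind_H^G1$, and this component is linear in $\alpha$
\cite[\S7]{Ni}. In the second, \'etale descent identifies the
direct image of $\one$ under $V/H\to U$ with
$(\Q[G/H]\otimes\pi_*\one)^G$, which depends additively on the
representation $\Q[G/H]$. The rest follows from Theorem \ref{lift}
and the uniqueness statement in \cite{Ni}.
\end{proof}

\begin{remark}
By compactness, the identity $1_X=f_{X,1}$ holds in all
sufficiently large finite $A$-fields. Counting points over a finite
field kills $\fb_S$. So $\tchi(X)$ computes $|X(\F_q)|$ at every
point of $S(\F_q)$ for all large $q$, and no characteristic has to
be excluded.
\end{remark}

\section{Definably closed subfields}\label{pairs}
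\subsection{Pairs}
We now return to $K_0(PFF_A)$ itself, where only bijections are
available. In this section, $A$ is any ring.

\begin{definition}
A pair over $A$ consists of a pseudo-finite $A$-field $M$ and a
definably closed subfield $K$ containing the image of $A$. A
definable set $Y\subset\A^r$ is finite if $Y(M)$ is finite for all
$M$. In that case we put $n_Y(M,K)=|Y(M)\cap K^r|$. We denote by
$\cB(A)$ the $\Q$-algebra of functions on pairs spanned by the
$n_Y$.
\end{definition}

The field $K$ is perfect. Pairs form an elementary class in the
language with a predicate for $K$. Each element of $\cB(A)$ takes
finitely many values, each of them on a class defined by a
sentence. Consequently, every ideal of $\cB(A)$ is generated by
idempotents and is an intersection of maximal ideals. By
compactness, every maximal ideal is the kernel of evaluation at a
pair.

\begin{lemma}\label{burnside}
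There is a ring morphism $\beta:\cB(A)\to K_0(PFF_A)_\Q$ such that
$\beta(n_Y)=[Y]$.
\end{lemma}
\begin{proof}
After clearing denominators, it suffices to construct a definable
bijection $Y\to Y'$ when $n_Y=n_{Y'}$. Take any completion of the
theory, and a model $M$ in which finite tuples of the same type are
conjugate under the group of $A$-automorphisms. This group acts on
$Y(M)\sqcup Y'(M)$ through a finite quotient $G$. For a subgroup
$H$ of $G$, the fixed field $K$ of the preimage of $H$ is definably
closed. Thus $|Y(M)^H|=n_Y(M,K)=|Y'(M)^H|$.

By Burnside's theorem on marks, the $G$-sets $Y(M)$ and $Y'(M)$ are
isomorphic. The graph of an isomorphism is an invariant subset of a
finite definable set, so it is defined by a formula over $A$. That
this formula defines a bijection is expressed by a sentence. By
compactness, finitely many such sentences cover all completions,
and we combine the corresponding formulas.
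\end{proof}

Put $\cB_m=\cB(A[x_1,\ldots,x_m])$. Its elements are functions of
triples $(M,K,x)$ with $x\in K^m$. Every element of $\cV_m$ defines
an element of $\cB_m$. So does every definable set $X\subset\A^m$,
through the function $1_X$ which tests whether $x\in X(M)$.
Composing $\beta$ with the forgetful map, we obtain a linear map
$$\textstyle\int:\cB_m\rightarrow K_0(PFF_A)_\Q,\qquad
\int n_Y=[Y].$$
If $f\boxtimes f'$ denotes the product in disjoint sets of
variables, then $\int f\boxtimes f'=\int f\cdot\int f'$.

\begin{lemma}[Gauss's formula]\label{gauss}
For $s\geq1$, we have
$\ell^s\int j_{\ell^s}=\LL^{\ell^s}-\LL^{\ell^{s-1}}$.
\end{lemma}
\begin{proof}
The degree $d$ of a monic polynomial $P$ over $K$ is the sum of
$\deg Q$ over the factorizations $P=Q^iP'$ with $i\geq1$ and $Q$
monic and irreducible over $K$. Integrating over $P$ gives
$d\,\LL^d=\sum_{ei\leq d}e\,\LL^{d-ei}\int j_e$. Subtracting $\LL$
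times the same identity for $d-1$, we get
$\LL^d=\sum_{e|d}e\int j_e$.
\end{proof}

Note that $j_\ell$ tests irreducibility over $K$, whereas
$1_{I_\ell}$ tests it over $M$. The two agree when $K=M$, so
$\tchi([I_\ell])=(\LL^\ell-\LL)/\ell$.

\subsection{Ordinary pairs}
For a pair $(M,K)$ over $A$, let $M^a$ and $K^a$ be the fields of
elements of $M$ and $K$ which are algebraic over the subfield
generated by the image of $A$.

\begin{lemma}\label{normal}
The extension $M^a/K^a$ is Galois. Hence $G_{M^a}$ is a normal
procyclic subgroup of $G_{K^a}$.
\end{lemma}
\begin{proof}
The field $K^a$ is perfect. Let $P$ be monic and irreducible over
$K^a$, with a root in $M$. The product of the $t-\alpha$, over the
roots $\alpha$ of $P$ in $M$, has coefficients which are definable
over $K$ and lie in $M^a$. They lie in $K^a$, so this product is
$P$. Finally, $G_{M^a}$ is a quotient of $G_M\cong\widehat\Z$.
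\end{proof}

\begin{definition}
The degree of a pair is the supernatural number $\nu=[M^a:K^a]$.
The pair is ordinary at $\ell$ if the order of $G_{M^a}$ is prime
to $\ell$, or if the $\ell$-Sylow subgroups of $G_{K^a}$ are
procyclic. It is ordinary if it is ordinary at every prime.
\end{definition}

These notions apply to a triple $(M,K,x)$, viewed as a pair over
$A[x_1,\ldots,x_m]$. The coordinates of $x$ then belong to $K^a$.

\begin{lemma}\label{factors}
Let $Q$ be irreducible of degree $d$ over $K^a$. If the pair is
ordinary at the primes dividing $d$, then $Q$ splits over $M$ into
$\gcd(d,\nu)$ irreducible factors of equal degree.
\end{lemma}
\begin{proof}
Put $H=G_{K^a}$ and $C=G_{M^a}$, and let $U\subset H$ be the
stabilizer of a root. Since $C$ is normal, the factors have equal
degree, and their number is the divisor $[H:CU]$ of $d$. For
$\ell\mid d$, choose Sylow subgroups $U_\ell\subset H_\ell$. The
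Sylow subgroup $C_\ell$ is normal in $H$. So it lies in $H_\ell$,
and $C_\ell U_\ell$ is a Sylow subgroup of $CU$. By hypothesis, one
of $C_\ell$ and $U_\ell$ contains the other. Hence the $\ell$-part
of $[H:CU]$ is the smaller of the $\ell$-parts of $d$ and $\nu$.
\end{proof}

\section{Measures on henselian fields}\label{hensel}
We will show that pairs which are not ordinary can be ignored once
$\LL^2-1$ is inverted. In the first two subsections, $k\subset K$
are perfect fields, $k$ is algebraically closed in $K$, and $D$ is
a field of characteristic zero.

\subsection{Dissections in the value group}
\begin{definition}
A measure on $K$ over $k$ is a ring morphism $\mu:K_0(Var_k)\to D$
such that $\sum c_i\mu([Y_i])=0$ whenever the $Y_i$ are finite
families over $\A^m_k$ and $\sum c_in_{Y_i}$ vanishes on $K^m$.
\end{definition}

Call a subset of $K^m$ measurable if its characteristic function is
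the restriction of an element $\sum c_in_{Y_i}$ of $\cV_m$. Its
measure $\sum c_i\mu([Y_i])$ is then well defined. Measurable sets
are closed under Boolean operations and products. The measure is
additive, multiplicative, and invariant under isomorphisms of
$k$-varieties.

Let $v$ be a henselian valuation on $K$, with value group $\Gamma$
and residue characteristic different from $\ell$. We also write $v$
for its unique extension to $\overline K$. Put
$$\Delta=v(k^\times)\otimes\Q,\qquad
\Delta_0=\{c\in\Delta\mid Nc\in\Gamma\mbox{ for some $N$ prime to
}\ell\}.$$

\begin{prop}\label{cones}
Suppose that $\Delta\neq\Delta_0$, and that $K$ has a measure $\mu$
over $k$ with $\mu(\LL)\neq1$. Then the $\ell$-Sylow subgroups of
$G_k$ are procyclic.
\end{prop}
\begin{proof}
We divide the measure on $(K^\times)^m$ by $(\mu(\LL)-1)^m$, so
that it has total mass $1$.

\textit{1. Balls.} Let $c\in\Delta\setminus\Delta_0$; in
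particular, $c\notin\Gamma$. Write $Nc=-v(b)$ with $b\in k^\times$
and $N\geq1$, and let $\ell^s$ be the $\ell$-part of $N$. For
$x\in K^\times$, the value $v(bx^N)=N(v(x)-c)$ does not lie in
$\ell^s\Gamma$. By Hensel's lemma, $1+bx^N$ is therefore an
$\ell^s$-th power in $K$ if and only if $v(x)>c$. So
$\{x\in K^\times\mid v(x)>c\}$ is measurable. Let $g(c)$ be its
measure. Scaling and inversion give
\begin{equation}\label{sym}
g(c+v(b'))=g(c)\quad(b'\in k^\times),\qquad g(-c)=1-g(c).
\end{equation}

Let $c_1,c_2,c_3\in\Delta\setminus\Delta_0$ have sum zero. On the
torus $x_1x_2x_3=1$, let $\epsilon_i$ be the characteristic
function of $v(x_i)>c_i$. The $\epsilon_i$ cannot all be equal, so
$1-\sum\epsilon_i+\sum_{i<j}\epsilon_i\epsilon_j=0$. Any two of the
$x_i$ are coordinates on the torus. Taking measures, we find
\begin{equation}\label{triangle}
\prod_{i=1}^3g(c_i)+\prod_{i=1}^3(1-g(c_i))=0.
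\end{equation}

\textit{2. The function $g$ omits the values $0$ and $1$.} By
\eqref{sym}, it suffices to exclude $0$. Suppose that $g(2c)=0$,
where $2c\notin\Delta_0$. Then \eqref{triangle} for $(c,c,-2c)$
gives $g(c)=0$. The same relation shows that if $g(c_1)=g(c_2)=0$
and $c_1+c_2\notin\Delta_0$, then $g(c_1+c_2)=0$. Two consecutive
multiples of $c$ cannot both lie in $\Delta_0$. Adding $c$ or $2c$
at each step, we get $g(jc)=0$ for all $j\geq1$ with
$jc\notin\Delta_0$. Choose $j$ with $(j+1)c\in v(k^\times)$. Then
$g(-c)=0$, which contradicts \eqref{sym}.

\textit{3. A character.} Put $\psi(c)=1-g(c)^{-1}$, an element of
$D\setminus\{0,1\}$. By \eqref{sym} and \eqref{triangle},
$$\psi(c_1+c_2)=\psi(c_1)\psi(c_2)
\quad\mbox{if }c_1,\ c_2,\ c_1+c_2\notin\Delta_0.$$
The group $\Delta/\Delta_0$ is non-zero and divisible, hence
infinite. For $\gamma\in\Delta$, choose $c$ such that $c$ and
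$c+\gamma$ are outside $\Delta_0$, and consider
$\psi(c+\gamma)/\psi(c)$. Two choices $c,c'$ with
$c-c'\notin\Delta_0$ give the same ratio, and any two choices can
be compared in this way with a third. These ratios extend $\psi$ to
a group morphism $\Delta\to D^\times$, with
$$v(k^\times)\subset\ker\psi\subset\Delta_0.$$

\textit{4. A norm form.} Let $F\subset\overline k$ be the fixed
field of an $\ell$-Sylow subgroup of $G_k$, and suppose that this
subgroup is not procyclic. The field $F$ contains the $\ell$-th
roots of unity. By Kummer theory, there are $a_1,a_2\in F^\times$
which are independent modulo $\ell$-th powers. Replace each $a_i$
by its $[k(a_i):k]$-th power. This exponent is prime to $\ell$, and
the power has the same valuation as the norm. So we may assume that
$v(a_i)\in v(k^\times)$. Then the $\psi(v(a_i)/\ell)$ are $\ell$-th
roots of unity in the field $D$. Hence some monomial $a$ in
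$a_1,a_2$ is not an $\ell$-th power in $F$ and satisfies
$$\psi(\alpha)=1,\qquad\mbox{where }\alpha=-v(a)/\ell.$$
In particular $\alpha\in\Delta_0$, and $g(c+\alpha)=g(c)$ for all
$c\notin\Delta_0$.

Since $k(a)$ is algebraically closed in $K(a)$, the element $a$ is
not an $\ell$-th power in $K(a)$. By Hensel's lemma,
$v(1-ax^\ell)$ is never positive for $x\in K^\times$, so it equals
$\ell\min(0,v(x)-\alpha)$. Let $P\in k[x]$ be the norm of
$1-ax^\ell$ from $k(a)[x]$, and let $N$ be its degree. Then $P$ has
no root in $K$, and
$$v(P(x))=N\min(0,v(x)-\alpha)\qquad(x\in K^\times).$$

\textit{5. The dissection.} Fix $c\in\Delta\setminus\Delta_0$. The
map $(x,y)\mapsto(x,yP(x))$ is an automorphism of the open subset
$P(x)\neq0$ of $\Gm^2$, which contains all of $(K^\times)^2$. So
the set $v(y)>c$ and its subset $v(yP(x))>c$ have the same measure.
Their difference
$$\{(x,y)\mid 0<v(y)-c<N(\alpha-v(x))\}$$
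therefore has measure zero. It is the disjoint union, for
$0\leq j<N$, of the sets
$$\{(x,y)\mid v(yx^j)>c+j\alpha,\ \ v(yx^{j+1})<c+(j+1)\alpha\}.$$
As $yx^j$ and $yx^{j+1}$ are coordinates on $\Gm^2$, each of these
has measure $g(c)(1-g(c))$. Thus $Ng(c)(1-g(c))=0$, which
contradicts Step 2.
\end{proof}

\subsection{Finding the valuation}
We use the following part of Koenigsmann's Galois characterization
of henselianity \cite{Ko}; see also \cite[Theorem 5.4.3]{EP} and
\cite[Theorem 3.29]{GKS}.

\begin{theorem}[Koenigsmann]\label{koen}
Let $F$ be a field. Suppose that an $\ell$-Sylow subgroup of $G_F$
is not procyclic, is not isomorphic to $\Z_2\rtimes\Z/2$, and has a
non-trivial abelian closed normal subgroup. Then $F$ has a
non-trivial henselian valuation of residue characteristic different
from $\ell$.
\end{theorem}

\begin{prop}\label{sylow}
Let $C$ be a normal procyclic subgroup of $G_K$ whose image in
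$G_k$ has order divisible by $\ell$. Suppose that $K$ has a measure
$\mu$ over $k$ with $\mu(\LL)\neq1$, and with $\mu(\LL)\neq-1$ if
$\ell=2$. Then the $\ell$-Sylow subgroups of $G_k$ are procyclic.
\end{prop}
\begin{proof}
Suppose not. The map $G_K\to G_k$ is surjective, so the
$\ell$-Sylow subgroups of $G_K$ are not procyclic either. They
contain the $\ell$-part of $C$. So either Theorem \ref{koen}
applies to $K$, or $G_K$ contains an involution. In both cases
$\ell$ is invertible in $K$.

Consider the henselian valuation rings of $K$ which contain
$1/\ell$. The intersection of a chain of such rings is a valuation
ring whose maximal ideal is the union of their maximal ideals. It
is henselian, because henselianity means that every polynomial
$t^n+t^{n-1}+a_{n-2}t^{n-2}+\cdots+a_0$, with the $a_i$ in the
maximal ideal, has a root in $K$ \cite[Theorem 4.1.3]{EP}. So there
is a minimal such ring. Let $v$ be its valuation, $\kappa$ its
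residue field, and $T\subset G_K$ its inertia group. A composition
of henselian valuations is henselian. Hence $\kappa$ has no
non-trivial henselian valuation of residue characteristic different
from $\ell$.

By Proposition \ref{cones}, $\Delta=\Delta_0$. Thus
$v(k^\times)\subset\ell^s\Gamma$ for all $s$, and $T$ fixes all
$\ell$-power roots of elements of $k$. A pro-$\ell$ subgroup of the
inertia group of $v|_k$ is tame, so it acts faithfully on these
roots. Hence the image $\overline T$ of $T$ in $G_k$ has order
prime to $\ell$. The group $G_\kappa=G_K/T$ surjects onto
$G_k/\overline T$. It follows that its $\ell$-Sylow subgroups are
not procyclic, and that the $\ell$-part of $C$ has non-trivial
image in it. By Theorem \ref{koen}, $\ell=2$ and these Sylow
subgroups are isomorphic to $\Z_2\rtimes\Z/2$.

This group is generated by involutions, whose fixed fields are real
closed. So for $x\in\kappa$, the element $1+x^2$ is non-zero, and
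its square roots are fixed by a $2$-Sylow subgroup. They have odd
degree over $\kappa$, and so lie in $\kappa$. By Hensel's lemma,
$1+x^2$ is a non-zero square in $K$ for all $x\in K$; if $v(x)<0$,
write it as $x^2(1+x^{-2})$. The curve $y^2=1+x^2$, which is
isomorphic to $\Gm$, thus has two points over every $x\in K$. We
get $\mu(\LL)-1=2\mu(\LL)$, contrary to the hypothesis.
\end{proof}

\subsection{Reduction to ordinary pairs}
\begin{theorem}\label{key}
Let $f\in\cB_m$. If $f$ vanishes at all ordinary triples, then
$\int f$ is killed by a power of $\LL^2-1$. If $f$ vanishes at all
triples which are ordinary at every odd prime, then $\int f$ is
killed by a power of $\LL-1$.
\end{theorem}
\begin{proof}
Replacing $A$ by $A[x_1,\ldots,x_m]$, we may assume that $m=0$. Put
$u=\LL^2-1$ in the first case, and $u=\LL-1$ in the second. Let
$J(A)$ be the ideal of elements $h\in\cB(A)$ such that $\beta(h)$
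is killed by a power of $u$. It is an intersection of kernels of
evaluations. So it suffices to show that a pair $(M,K)$ at which
$J(A)$ vanishes is ordinary at every prime, respectively at every
odd prime. Put $k=K^a$.

\textit{1. The ideal $J(k)$ vanishes at $(M,K)$.} Let $h\in J(k)$.
The field $k$ is a filtered colimit of finitely presented
quasi-finite $A$-algebras $A'$. A relation $u^N\beta(h)=0$ involves
finitely many formulas and finitely many first order statements
about them. By compactness, $h$ comes from an element $h'$ of some
$J(A')$. Put $Z=\Spec A'$. The forgetful map takes finite definable
sets over $A'$ to finite definable sets over $A$. Hence the
function
$$(M',K')\longmapsto\sum_{z\in Z(K')}h'(M',K',z)^2$$
belongs to $J(A)$. It vanishes at $(M,K)$, so $h(M,K)=0$.

From now on we work over $k$. By Step 1, no idempotent of $\cB(k)$
which vanishes at $(M,K)$ maps to $1$ in $K_0(PFF_k)_\Q[u^{-1}]$.
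So the maximal ideal at $(M,K)$ generates a proper ideal in this
ring. We obtain a field $D$ and a ring morphism
$\rho:K_0(PFF_k)_\Q\to D$ such that $\rho(u)\neq0$, and
$\rho(\beta(h))=h(M,K)$ for all $h\in\cB(k)$.

\textit{2. There is a pair $(M',K')$ over $k$ such that
$\rho(\int h)=0$ for all $r\geq 0$ and all $h\in\cB_r$ which vanish
on $K'^r$.} Let $h_1,\ldots,h_s$ be functions with
$\rho(\int h_i)\neq0$. Since $D$ is a field,
$h_1\boxtimes\cdots\boxtimes h_s$ has non-zero integral. So there
is a pair on which none of the $h_i$ vanishes identically. This is
a first order condition on the pair, and the claim follows by
compactness.

\textit{3. Conclusion.} Step 2 with $r=0$ shows that every
$h\in\cB(k)$ has the same value at $(M',K')$ as at $(M,K)$. In
particular, a polynomial over $k$ has a root in $K'$, respectively
$M'$, if and only if it has one in $K$, respectively $M$. So $k$ is
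algebraically closed in $K'$. The algebraic closure of $k$ in $M'$
is $M^a$, since both are Galois over $k$. By Lemma \ref{normal}
over the base $K'$, the image of $G_{M'}$ in $G_{K'}$ is a normal
procyclic subgroup. Its image in $G_k$ is $G_{M^a}$. By Step 2,
$\rho$ restricts to a measure on $K'$ over $k$. Now apply
Proposition \ref{sylow}.
\end{proof}

\section{The localized Grothendieck ring of pseudo-finite fields}\label{localized}
Recall that $\cM_S=R_S[\LL^{-1},(\LL^i-1)^{-1}:i\geq1]$.

\subsection{Inverting the irreducible polynomials}
\begin{lemma}\label{witness}
Let $W$ be a definable subset of $I_\ell$. In $K_0(PFF_S)_\Q$, the
element
$$[W]\cdot\bigl(\ell[I_\ell]-\LL^\ell+\LL\bigr)$$
is killed by a power of $\LL^2-1$, and by a power of $\LL-1$ if
$\ell$ is odd.
\end{lemma}
\begin{proof}
Consider $1_W\boxtimes(1_{I_\ell}-j_\ell)$ at a triple which is
ordinary at $\ell$. If the first factor is non-zero, some
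polynomial of degree $\ell$ over $K^a$ is irreducible over $M$. By
Lemma \ref{factors}, $\ell$ does not divide $\nu$. By the same
lemma, the second factor vanishes. Now use Theorem \ref{key} and
Lemma \ref{gauss}.
\end{proof}

\begin{lemma}\label{fubini}
Let $Y\to X$ be a definable $n$-to-one map. In $K_0(PFF_S)_\Q$, the
element
$$([Y]-n[X])\prod_{\ell\leq n}[I_\ell]$$
is killed by a power of $\LL^2-1$.
\end{lemma}
\begin{proof}
Passing to the graph, we may assume that the map is a projection.
Our element is the integral of the external product of $n_Y-n1_X$
and the $1_{I_\ell}$, $\ell\leq n$. Take an ordinary triple at
which all these $1_{I_\ell}$ are non-zero. By Lemma \ref{factors},
its degree $\nu$ is prime to $n!$. Suppose that the first argument
$x$ lies in $X(M)$. The $i$-th coordinates of the points of
$Y_x(M)$ form a subset of $M^a$, by (P2). This set has at most $n$
elements and is definable over $K$. So its elements have degree at
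most $n$ over $K^a$. Their degrees divide $\nu$, so they lie in
$K$. Hence $n_Y(M,K,x)=n$, and Theorem \ref{key} applies.
\end{proof}

\begin{theorem}\label{main}
For every Noetherian scheme $S$, the morphism $\tchi$ induces an
isomorphism
$$K_0(PFF_S)_\Q\bigl[\,[I_\ell]^{-1}:\ell\mbox{ prime}\,\bigr]
\cong\cM_S.$$
\end{theorem}
\begin{proof}
Denote the left-hand side by $\Lambda'$. We first show that $\LL-1$
is a unit in $\Lambda'$. We may assume that $2$ is either zero or
invertible on $S$. If it is zero, an irreducible polynomial
$t^2+bt+c$ has $b\neq0$. The map $(b,c)\mapsto(b,c/b^2)$ then
identifies $I_2$ with the product of $\Gm$ and a definable set. If
$2$ is invertible, then $I_2\cong\A^1\times W$, where $W$ is the
set of non-squares. The map $(x,y)\mapsto(x,xy)$ is a bijection
$W\times W\to W\times(\Gm\setminus W)$, so $2[W]^2=(\LL-1)[W]$. In
both cases, $\LL-1$ divides $[I_2]^2$.

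By Lemma \ref{witness} with $W=I_\ell$, we have
$\ell[I_\ell]=\LL^\ell-\LL$ in $\Lambda'$ for odd $\ell$. Taking
$\ell=3$, we see that $\LL^2-1$ is a unit. By Lemma \ref{fubini},
$\ff_S$ maps to zero in $\Lambda'$. By Theorem \ref{lift},
$\Lambda'$ is therefore the localization of $R_S$ at the elements
$\ell\,\tchi([I_\ell])=\LL(\LL^{\ell-1}-1)$. This is $\cM_S$, since
every positive integer divides $\ell-1$ for some prime $\ell$.
\end{proof}

\subsection{The twisted morphisms}
Let $M_n$ be the extension of degree $n$ of a pseudo-finite field
$M$. It is pseudo-finite, and $(M_n,M)$ is a pair, because $M$ is
the fixed field of an automorphism of $M_n$. Following Halupczok
\cite{Ha}, we put
$$(\theta_nX)(M)=X(M_n)\cap M^m$$
for a definable set $X\subset\A^m$. This set is definable, with
characteristic function $f_{X,n}$. Definable bijections commute
with automorphisms, so $\theta_n$ is an endomorphism of the
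$K_0(Var_S)$-algebra $K_0(PFF_S)$. We put
$\tchi_n=\tchi\circ\theta_n$. By Lemma \ref{fibers},
\begin{equation}\label{twist}
\textstyle\tchi_n(\int f)=\tchi\bigl(x\mapsto f(M_n,M,x)\bigr)
\qquad(f\in\cB_m).
\end{equation}
The morphism $\tchi_\ell$ kills $[I_\ell]$, and agrees with $\tchi$
on $[I_{\ell'}]$ for every other prime $\ell'$. So no prime can be
left out in Theorem \ref{main}.

For a ring $D$, let $\cE(D)$ be the ring of functions
$\Z_{>0}\to D$ whose value at $n$ depends only on $\gcd(n,N)$, for
some $N$. Equivalently, it is the ring of locally constant
functions on the profinite space of supernatural numbers. The
function $n\mapsto\tchi_n([X])$ belongs to $\cE(R_S)$. So
$\tchi_\nu$ is defined for every supernatural number $\nu$.

\begin{theorem}\label{structure}
For every Noetherian scheme $S$, the morphisms $\tchi_n$ induce an
isomorphism of $\cM_S$-algebras
$$K_0(PFF_S)\otimes_{K_0(Var_S)}\cM_S\cong\cE(\cM_S).$$
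\end{theorem}
\begin{proof}
Let $N\geq1$, and let $q_1,\ldots,q_r$ be the maximal prime powers
dividing $N$. Put $w=j_{q_1}\boxtimes\cdots\boxtimes j_{q_r}$, a
function of monic polynomials $Q_1,\ldots,Q_r$. For $n\mid N$, let
$w_n$ be the product of $w$ with the characteristic function of the
following condition: each $Q_i$ has exactly $\gcd(q_i,n)$
irreducible factors over $M$. By Lemma \ref{gauss}, $\int w$ is a
unit in the left-hand ring. In this ring, put
$$\textstyle e_{n,N}=(\int w)^{-1}\int w_n.$$
By \eqref{twist}, $\tchi_{n'}(e_{n,N})$ is $1$ if $\gcd(n',N)=n$,
and $0$ otherwise. These functions of $n'$ span $\cE(\cM_S)$ over
$\cM_S$, so our morphism is surjective.

Let $X$ be definable. Choose $N$ divisible by all positive integers
up to the degrees in $t$ of the polynomials in its presentation.
Consider
$$1_X\boxtimes w-\sum_{n\mid N}f_{X,n}\boxtimes w_n$$
at an ordinary triple of degree $\nu$, and put $n_0=\gcd(N,\nu)$.
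By Lemma \ref{factors}, we have there $w_{n_0}=w$, and $w_n=0$ for
$n\neq n_0$. By the same lemma, an irreducible polynomial over
$K^a$ of degree $d\mid N$ has a root in $M$ if and only if
$d\mid n_0$. So $1_X=f_{X,n_0}$ at this triple, and the displayed
function vanishes. By Theorem \ref{key},
$$[X]=\sum_{n\mid N}e_{n,N}\int f_{X,n}
=\sum_{n\mid N}e_{n,N}\,\tchi_n([X])$$
in the left-hand ring. By linearity, every element $z$ of this ring
equals $\sum_{n\mid N}e_{n,N}\tchi_n(z)$ for sufficiently divisible
$N$. This proves injectivity.
\end{proof}

Let $\mu:\cM_S\to D$ be a ring morphism. By Corollary
\ref{motives}, we can take for $D$ the localization of
$K_0^{mot}(Var_S)\otimes\Q$ at $\LL$ and the $\LL^i-1$. We call a
ring morphism $K_0(PFF_S)\to D$ an extension of $\mu$ if it agrees
with $\mu$ on varieties.

\begin{cor}\label{class}
\begin{itemize}
\item[(a)] The morphism $\mu\circ\tchi$ is the only extension of
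$\mu$ which sends $\ell[I_\ell]$ to $\mu(\LL^\ell-\LL)$ for every
prime $\ell$.
\item[(b)] If $\Spec D$ is non-empty and connected, then
$\nu\mapsto\mu\circ\tchi_\nu$ is a bijection from the supernatural
numbers to the extensions of $\mu$.
\item[(c)] In $K_0(PFF_S)_\Q[\LL^{-1},(\LL^i-1)^{-1}:i\geq1]$, the
common kernel of the morphisms $\mu\circ\tchi_n$ is the ideal
generated by the kernel of $K_0(Var_S)\to D$.
\end{itemize}
\end{cor}
\begin{proof}
Part (a) follows from Theorem \ref{main}. We have
$\cE(\cM_S)=\cE(\Z)\otimes\cM_S$. By Theorem \ref{structure},
extensions of $\mu$ therefore correspond to ring morphisms
$\cE(\Z)\to D$. Under the hypothesis of (b), these are the
evaluations. Finally, the kernel of $\cE(\cM_S)\to\cE(D)$ is
generated by the kernel of $\mu$, which gives (c).
\end{proof}

\section{Two negative results}\label{negative}
\subsection{Lifting to the Grothendieck ring of varieties}
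Like Ekedahl \cite{Ek}, we use torsion in cohomology to separate
classes with the same rational motive. Let $k$ be an algebraically
closed field of characteristic exponent $p$, and let $r\neq p$ be a
prime. The morphism $\chi_c$ over $k$ lifts to a ring morphism from
$K_0(Var_k)$ to the Grothendieck ring of effective Chow motives
with coefficients in $\Z[1/p]$, which sends a smooth projective
variety to its motive. This is due to Gillet and Soul\'e \cite{GS}
in characteristic zero, and to Bondarko \cite{Bo} and Kelly
\cite{Ke} in general. Hence there are ring morphisms
$$P_0,P_r:K_0(Var_k)\rightarrow\Z[t]$$
which send a smooth projective variety $X$ to
$\sum(-t)^i\dim H^i_{\acute et}(X)$, with coefficients in $\Q_r$
and $\F_r$ respectively. The morphism $P_0$ factors through
$\chi_c$. By the universal coefficient theorem, $P_0$ and $P_r$
agree at $t=1$. They also agree at $t=0$, since $H^0$ and $H^1$
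with coefficients in $\Z_r$ are torsion-free.

\begin{theorem}\label{nolift}
Let $S$ be a non-empty Noetherian scheme of finite dimension. There
is no ring morphism $\rho:K_0(PFF_S)\to K_0(Var_S)_\Q$ such that
$\rho([X])=[X]$ for all $S$-varieties $X$ and
$\chi_c\circ\rho=\chi_{(c)}$.
\end{theorem}
\begin{proof}
Suppose that $\rho$ exists. Let $k$ be an algebraic closure of the
residue field of a closed point of $S$. Let $\rho_0$ and $\rho_r$
be the morphisms to $\Q[t]$ obtained from $\rho$ by base change to
$k$ and composition with $P_0$ and $P_r$.

Let $W_\ell\subset I_\ell$ consist of the irreducible polynomials
of the form $t^\ell-a$ if $\ell\neq p$, and $t^p-t-a$ if $\ell=p$.
Over $k$, Kummer theory and Artin--Schreier theory show that
$\tchi([W_\ell])$ is $(1-1/\ell)(\LL-1)$ in the first case, and
$(1-1/p)\LL$ in the second. So $\rho_0([W_\ell])$ is non-zero at
$t=0$ or at $t=1$. Hence $\rho_r([W_\ell])\neq0$. Since
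$\rho_r(\LL)=t^2$, Lemma \ref{witness} gives
$\rho_r([I_\ell])\neq0$ for all $\ell$. By Theorem \ref{main},
applied with values in $\Q(t)$, the morphism $P_r$ kills the base
change of $\fb_S$.

Now let $G=(\Z/r)^2$. It acts freely on a simply connected smooth
projective surface $V$ over $k$ \cite[\S20]{Se}. We have the Brauer
relation
$$[V]+r[V/G]-\sum_{|C|=r}[V/C].$$
In its image under $P_r$, the coefficient of $-t$ is
$2r-(r+1)\neq0$. The surface and the action are defined over a
finite extension of the residue field, so they give an element of
$\fb_S$. Its base change to $k$ is a sum of conjugates of the
displayed element, and these all have the same image under $P_r$.
This is a contradiction.
\end{proof}

\subsection{The twists before localization}
We work over $\C$. Let $W\subset\Gm$ be the set of non-squares. Put
$B=\A^1\setminus\{0,\pm1\}$, let $Y\to B$ be the \'etale double
cover $y^2=x^3-x$, and let $B'\subset B$ be the definable set of
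points which lift to $Y$.

\begin{theorem}\label{residue}
The element $z=[W]\,([Y]-2[B'])$ satisfies $\tchi_n(z)=0$ for all
$n$. It does not belong to the ideal of $K_0(PFF_\C)_\Q$ generated
by the kernel of $\chi_c$.
\end{theorem}
\begin{proof}
If $n$ is even, $\theta_nW$ is empty. If $n$ is odd,
$\theta_nz=z\in\ff_\C$. This proves the first assertion. For the
second, we construct a $K_0(Var_\C)$-linear map
$$\partial:K_0(PFF_\C)\rightarrow K_0(Var_\C)/(\LL-1).$$

\textit{1. Definition.} Let $V/U$ be a Galois cover of smooth
connected varieties, with group $G$. Let $X\subset U$ be defined by
a condition on the decomposition group, given by a
conjugation-invariant function $\alpha$ from cyclic subgroups to
$\{0,1\}$. By (P3), $X$ determines $\alpha$. Choose a smooth
compactification $\overline U$ whose boundary $\bigcup E_i$ has
strict normal crossings. Let $E_i^\circ$ be the complement in $E_i$
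of the other components, and let $T_i\subset G$ be an inertia group
at $E_i$. Put
$$\partial X=\sum_i\bigl(\alpha(T_i)-\alpha(1)\bigr)[E_i^\circ].$$
This does not change if we enlarge the cover.

To see that it does not depend on $\overline U$, it suffices, by
weak factorization \cite[Theorem 0.3.1]{AKMW}, to blow up a smooth
connected center $Z$ which lies in the boundary and has normal
crossings with it. If $Z$ lies in just one component $E_i$, then
$E_i^\circ$ loses $Z\cap E_i^\circ$. The new component has inertia
group $T_i$, and its open stratum is an affine bundle over
$Z\cap E_i^\circ$. If $Z$ lies in several components, the old open
strata do not change, and the class of the new one is divisible by
$\LL-1$. In both cases $\partial X$ is unchanged.

\textit{2. Additivity.} Let $Z\subset U$ be smooth and closed.
Choose $\overline U$ so that the closure $\overline Z$ is smooth
and transversal to the boundary. Compactify $Z$ by $\overline Z$,
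and $U\setminus Z$ by the blow-up along $\overline Z$. The
exceptional divisor has trivial inertia, so
$\partial X=\partial(X\cap Z)+\partial(X\setminus Z)$. Thus
$\partial$ extends, by stratification, to an additive function on
all definable sets. For a smooth projective variety $Z$, we have
$\partial(Z\times X)=[Z]\,\partial X$.

\textit{3. Invariance.} Let $X'\to X$ be a definable bijection. We
may assume that it is a projection. Then $X'$ lies in a finite
family, as in Lemma \ref{fibers}. By additivity, we reduce to the
following case: $X$ is as in Step 1, the set $X'\subset U'=V/G'$ is
given by a function $\alpha'$ on the cyclic subgroups of a subgroup
$G'$, and the bijection is induced by $U'\to U$. For a cyclic
subgroup $C$ of $G$, let $\Phi(C)$ be the set of cosets $gG'$ which
are fixed by $C$ and satisfy $\alpha'(g^{-1}Cg)=1$. By (P3),
bijectivity means that
$$|\Phi(C)|=\alpha(C)\leq1.$$
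In particular, an element of $\Phi(C)$ is fixed by the normalizer
of $C$. Taking $C=1$, we see that either $G'=G$, and there is
nothing to prove, or $\alpha(1)=\alpha'(1)=0$.

The normalization of $\overline U$ in $U'$ is a toroidal embedding
without self-intersection, smooth over the $E_i^\circ$. Take a
toroidal resolution \cite[Chapter II]{KKMS}. The open strata of its
exceptional divisors are torsors under split tori of positive
dimension, so they do not contribute. The other components over
$E_i$ correspond to the orbits on $G/G'$ of the decomposition group
$D_i$. The component of a coset $\xi$ has coefficient $1$ if and
only if $\xi\in\Phi(T_\xi)$, where $T_\xi$ is the stabilizer of
$\xi$ in $T_i$. Since $T_i$ is cyclic and normal in $D_i$, the
group $D_i$ normalizes $T_\xi$, and so fixes such a $\xi$. Hence
there are exactly $|\Phi(T_i)|=\alpha(T_i)$ such components, and
their open strata map isomorphically to $E_i^\circ$. Thus
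$\partial X'=\partial X$.

\textit{4. Computation.} Compactify $\Gm\times Y$ and
$\Gm\times B$ by products of curves. Only the two components over
$0$ and $\infty$ in the first factor contribute. So
$$\partial z=2[Y]-4[B]=2[\overline Y]\qquad\mbox{modulo }\LL-1,$$
where $\overline Y$ is the elliptic curve compactifying $Y$.
Evaluate the Hodge--Deligne polynomial at $(t,t^{-1})$. This kills
$\LL-1$ and the kernel of $\chi_c$, and sends $[\overline Y]$ to
$2-t-t^{-1}\neq0$. As $\partial$ is $K_0(Var_\C)$-linear, the
second assertion follows.
\end{proof}

\end{document}
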